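# ALGEBRAIC DIFFERENTIAL EQUATIONS, QUADRATIC UNITS, AND IRRATIONAL ORDERS OF GROWTH

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Growth of solutions.** This paper concerns entire and meromorphic solutions of equations

$$P(z,f,f',\dots ,f^{(n)})=0, \tag{0.1}$$

where $P$ is a nonzero polynomial with complex coefficients. For entire $f$, put $M(r,f)=\max_{|z|=r}|f(z)|$. The *growth order* of $f$ is $\limsup_{r\to\infty} \log\log M(r,f)/\log r$. For meromorphic $f$, the Nevanlinna characteristic $T(r,f)$ replaces $\log M(r,f)$. Determining the possible growth of solutions of (0.1) is an old problem; see [HL], Problem 1.35, and [H]. The classical results fall into three groups.

*a. Entire solutions of linear equations and of equations of the first order.*

By the work of Wiman, Valiron and Pólya (see [V1]), a transcendental entire solution satisfies

$$\log M(r,f)\sim\sigma r^{\rho},\qquad 0<\sigma<\infty,\quad \rho\in\mathbf Q_{>0}. \tag{0.2}$$

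*b. Meromorphic solutions of equations of the first order.*

Gol'dberg [G] proved that the growth order is finite. Eremenko [E1], [E2] proved that it is rational, and that $(\log r)^2=O(T(r,f))$ for transcendental $f$. The rate $(\log r)^2$ occurs [BK].

*c. Equations of higher order.*

For $n=2$, transcendental entire solutions have positive growth order [Z]. For $n=3$, Valiron [V2] found one of growth order zero.

These results leave open whether an entire solution of (0.1) of finite positive growth order must obey (0.2), and in particular whether its growth order must be rational. I know of no earlier example with irrational growth order, for any $n$. The obvious candidates fail. For instance, $\prod_{j\ge0}(1+q^jz)^{2^j}$, with $0<q<1/2$, can have any growth order in $(0,1)$. But it satisfies no equation (0.1), by Ishizaki's theorem [I] applied to its logarithmic derivative.

**0.2. Results.** Both the rationality of $\rho$ and the existence of $\sigma$ fail for $n=3$. The growth order, the lower type and the upper type can all be prescribed.

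**0.2.1. Theorem.** *Let $\rho>0$ and $0<\sigma_-<\sigma_+$ be real numbers. There is an entire function $F$, satisfying an equation (0.1) with $n=3$, such that*

$$\log M(r,F)=r^{\rho}\,p(\log r)+O(1),\qquad r\to\infty ,$$

*where $p$ is a real analytic periodic function with minimum $\sigma_-$ and maximum $\sigma_+$.*

Together with Valiron's example and $\exp(e^z)$, this determines the set of growth orders of transcendental entire solutions for every $n\ge3$: it is the whole of $[0,\infty]$.

The simplest of the new solutions is

$$g(z)=\Bigl(1+\frac z2\Bigr)\prod_{j\ge1}\Bigl(1+\frac{z}{b^j+b^{-j}}\Bigr)^{L_{2j}},\qquad b>\frac{3+\sqrt5}{2}, \tag{0.3}$$

where $L_{2j}=3,7,18,47,\dots$ are Lucas numbers. Its growth order is $\log\frac{3+\sqrt5}{2}\big/\log b$.

If a higher order of the equation is allowed, one equation serves for all $\rho$.

**0.2.2. Theorem.** *There is an equation (0.1), with $n=9$ and with integer coefficients, which has an entire solution of growth order $\rho$ for every real $\rho>0$.*

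For $n=2$ we obtain a rate of growth of order zero different from $(\log r)^2$.

**0.2.3. Theorem.** *There is a function $w$, meromorphic in $\mathbf C$ and satisfying an equation (0.1) with $n=2$, such that*

$$T(r,w)=\frac{(\log r)^3}{6\pi^2}+O\bigl((\log r)^2\bigr).$$

**0.3. Plan of the paper.** In §1 we construct a family of products and derive their differential equations. The substitution $x=2\cosh u$ is taken from the examples of Valiron and of Bank and Kaufman. The new step is to use the traces of the powers of a real quadratic unit as multiplicities of zeroes. The logarithmic derivative then becomes a difference of two elliptic functions of the second kind, in the sense of Hermite.

In §2 we calculate the growth and prove Theorems 0.2.1 and 0.2.2.

In §3, which is independent of the rest, we prove Theorem 0.2.3 by means of an inhomogeneous Picard–Fuchs equation.

**0.4. What remains open.** I do not decide whether irrational growth orders occur for $n=2$. In all the examples, $\log\log M(r,F)/\log r$ has a limit, so they do not separate the growth order from the lower growth order. The conjectured general upper and lower bounds for the growth of solutions of (0.1) are not addressed.

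## §1. Products and elliptic functions of the second kind

**1.1. The data.** Fix an integer $\nu\ge3$ and let $a>1$ be a root of $a^2-\nu a+1=0$. The numbers

$$m_n=a^n+a^{-n},\qquad n\in\mathbf Z,$$

are positive integers, because $m_0=2$, $m_1=\nu$ and $m_{n+1}+m_{n-1}=\nu m_n$.

Fix also a real number $0<\alpha<1$, and define $\ell>0$ by

$$a=e^{\alpha\ell}. \tag{1.1}$$

For $\mathbf s=(s_1,\dots ,s_N)\in\mathbf R^N$, put

$$f_{\mathbf s}(x)=\prod_{j=1}^N\prod_{n\in\mathbf Z}\Bigl(1+\frac{x}{2\cosh(n\ell+s_j)}\Bigr)^{m_n}. \tag{1.2}$$

Since $\sum m_ne^{-|n|\ell}<\infty$, this is an entire function. Its Taylor coefficients are positive, so that

$$M(r,f_{\mathbf s})=f_{\mathbf s}(r). \tag{1.3}$$

**1.2. Kronecker's series.** Write $E(u)=e^u/(1+e^u)$, and put

$$\Phi(u)=\sum_{n\in\mathbf Z}a^nE(u-n\ell). \tag{1.4}$$

This series is classical (cf. [W]), and the properties we need follow directly from (1.4). On compact sets its terms are $O(e^{-(1-\alpha)n\ell})$ as $n\to+\infty$ and $O(a^n)$ as $n\to-\infty$. Thus $\Phi$ is meromorphic in $\mathbf C$ and positive on $\mathbf R$, and

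$$\Phi(u+2\pi i)=\Phi(u),\qquad \Phi(u+\ell)=a\,\Phi(u). \tag{1.5}$$

Its poles are simple and form the set $\pi i+\Lambda$, where $\Lambda=\ell\,\mathbf Z+2\pi i\,\mathbf Z$. The residue at $\pi i$ is $1$.

The function

$$\Psi(u)=\sum_{j=1}^N\bigl[\Phi(u-s_j)+\Phi(u+s_j)\bigr]$$

also satisfies (1.5), and it is not identically zero.

**1.2.1. Lemma.** *We have*

$$\frac{d}{du}\log f_{\mathbf s}(2\cosh u)=\Psi(u)-\Psi(-u). \tag{1.6}$$

**Proof.** It suffices to treat $N=1$, $s_1=s$. From

$$\cosh u+\cosh c=2\cosh\frac{u+c}{2}\cosh\frac{u-c}{2}$$

we get two expressions for the logarithmic derivative of one factor:

$$\frac{d}{du}\log(\cosh u+\cosh c)=E(u-c)-E(-u-c)=E(u+c)-E(-u+c).$$

Put $c=n\ell+s$. Multiply the first expression by $a^n$ and the second by $a^{-n}$, add, and sum over $n\in\mathbf Z$. The first expression contributes $\Phi(u-s)-\Phi(-u-s)$. After the change $n\mapsto -n$, the second contributes $\Phi(u+s)-\Phi(-u+s)$. Each of the four series converges absolutely and locally uniformly away from its poles. Their sum is the right hand side of (1.6). ∎

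**1.3. Theorem.** *For every $c\in\mathbf C^*$ and every integer $d\ge1$, the function $f_{\mathbf s}(cz^d)$ satisfies an equation (0.1) with $n=3$.*

**Proof.** Let $\mathcal E$ be the field of elliptic functions with period lattice $\Lambda$. It is stable under $d/du$ and has transcendence degree one over $\mathbf C$. By (1.5),

$$\frac{\Psi'(u)}{\Psi(u)}\in\mathcal E,\qquad \Psi(u)\Psi(-u)\in\mathcal E .$$

Hence $\mathcal E(\Psi)$ is stable under $d/du$ and contains $\Psi(-u)$. By (1.6), the field

$$\mathcal L=\mathcal E\bigl(e^u,\ \Psi(u),\ f_{\mathbf s}(2\cosh u)\bigr)$$

is stable under $d/du$ as well.

Put $x=2\cosh u$. As $e^u$ is algebraic over $\mathbf C(x)$, the transcendence degree of $\mathcal L$ over $\mathbf C(x)$ is at most three. Moreover, $\mathcal L$ is stable under

$$\frac d{dx}=\frac1{2\sinh u}\,\frac d{du}.$$

Therefore $f_{\mathbf s}$ and all its derivatives generate a field of transcendence degree at most three over $\mathbf C(x)$. By the chain rule, the same holds for $F(z)=f_{\mathbf s}(cz^d)$ over $\mathbf C(z)$. So $F,F',F'',F'''$ are algebraically dependent over $\mathbf C(z)$. Clearing denominators gives (0.1). ∎

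**1.4. Remark.** The arithmetic nature of $a$ is used only to make the residues of (1.6) integers. This condition does not involve the period $\ell$, which is why $\alpha$ can vary continuously.

## §2. Growth

**2.1. An exact formula.** For real $u$, put

$$V(u)=\sum_{n\in\mathbf Z}a^n\log\bigl(1+e^{u-n\ell}\bigr). \tag{2.1}$$

The series converges locally uniformly. We have $V>0$, $V'=\Phi$ and $V(u+\ell)=aV(u)$. By (1.1),

$$V(u)=e^{\alpha u}v(u),$$

where $v$ is positive, real analytic and $\ell$-periodic. The function

$$p_{\mathbf s}(u)=\sum_{j=1}^N\bigl[e^{-\alpha s_j}v(u-s_j)+e^{\alpha s_j}v(u+s_j)\bigr] \tag{2.2}$$

has the same three properties.

**2.1.1. Proposition.** *As $r\to\infty$,*

$$\log M(r,f_{\mathbf s})=r^{\alpha}p_{\mathbf s}(\log r)+O(1). \tag{2.3}$$

*In particular, $f_{\mathbf s}$ has growth order $\alpha$.*

**Proof.** Put

$$W(u)=e^{\alpha u}p_{\mathbf s}(u)=\sum_j\bigl[V(u-s_j)+V(u+s_j)\bigr].$$

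Then $W'=\Psi$. Integrating (1.6) along the real axis, we find

$$\log f_{\mathbf s}(2\cosh u)=W(u)+W(-u)+\mathrm{const}.$$

Let $r=2\cosh u$ with $u\to+\infty$. Then $W(-u)\to0$ and $u=\log r+O(r^{-2})$. Between $u$ and $\log r$ we have $W'=O(r^\alpha)$. Hence $W(u)=W(\log r)+o(1)$, and (2.3) follows from (1.3). ∎

Theorem 1.3 and this Proposition already give every growth order $d\alpha>0$. It remains to adjust the types. For a positive continuous periodic function $p$, write

$$\operatorname{osc}p=\frac{\max p}{\min p}.$$

**2.2. Lemma.** *If $\alpha$ is fixed and $\nu\to\infty$, then $\operatorname{osc}v\to\infty$.*

**Proof.** Here $a\to\infty$ and $\ell\to\infty$. The term $n=0$ of (2.1) gives $v(0)\ge\log2$.

Now take $u_0=(1-\alpha)\ell$. Use $\log(1+y)\le y$ for the terms with $n\ge1$. For the others, use $\log(1+e^y)\le y+\log 2$, valid for $y\ge0$. We obtain

$$V(u_0)\le\sum_{n\ge0}e^{-n(1-\alpha)\ell}+\sum_{n\ge0}a^{-n}\bigl((n+1)\ell+\log2\bigr)=O(\ell).$$

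Thus $v(u_0)=O\bigl(\ell\,e^{-\alpha(1-\alpha)\ell}\bigr)\to0$. ∎

**2.3. Lemma.** *Fix $\alpha$ and $\nu$. For every $R$ with $1<R<\operatorname{osc}v$, there are $N$ and $\mathbf s\in\mathbf R^N$ such that $\operatorname{osc}p_{\mathbf s}=R$.*

**Proof.** We first make the oscillation close to $1$. There is an elementary identity

$$e^{-\alpha s}\sinh\alpha(\ell-s)+e^{\alpha(\ell-s)}\sinh\alpha s=\sinh\alpha\ell .$$

It gives

$$\int_0^\ell\bigl[e^{-\alpha s}v(u-s)+e^{\alpha s}v(u+s)\bigr]\sinh\alpha(\ell-s)\,ds=\sinh\alpha\ell\int_0^\ell v(s)\,ds, \tag{2.4}$$

as one sees by substituting $s\mapsto\ell-s$ in the second summand and using the periodicity of $v$. The right hand side is positive and independent of $u$.

Let $\mu$ be the probability measure on $[0,\ell]$ with density proportional to $\sinh\alpha(\ell-s)$. Define $s_j\in[0,\ell]$ by $\mu([0,s_j])=j/N$. Then $N^{-1}p_{\mathbf s}(u)$ is a Riemann sum for the $\mu$-integral of the bracket in (2.4). That bracket is uniformly continuous on $\mathbf R\times[0,\ell]$. Hence $N^{-1}p_{\mathbf s}$ tends uniformly to a positive constant as $N\to\infty$. Fix $N$ so large that $\operatorname{osc}p_{\mathbf s}<R$.

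The function $\lambda\mapsto\operatorname{osc}p_{\lambda\mathbf s}$ is continuous on $[0,1]$. At $\lambda=1$ it is less than $R$. At $\lambda=0$ it equals $\operatorname{osc}(2Nv)>R$. It therefore takes the value $R$. ∎

**2.4. Proof of Theorem 0.2.1.** Choose an integer $d>\rho$, and put $\alpha=\rho/d$ and $R=\sigma_+/\sigma_-$. By Lemma 2.2, choose $\nu$ with $\operatorname{osc}v>R$. By Lemma 2.3, choose $\mathbf s$ with $\operatorname{osc}p_{\mathbf s}=R$. Finally, choose $c>0$ with $c^\alpha\min p_{\mathbf s}=\sigma_-$.

By Theorem 1.3, the function $F(z)=f_{\mathbf s}(cz^d)$ satisfies an equation (0.1) with $n=3$. By (2.3),

$$\log M(r,F)=r^{\rho}\,c^{\alpha}p_{\mathbf s}(d\log r+\log c)+O(1).$$

The periodic factor has minimum $\sigma_-$ and maximum $\sigma_+$. ∎

**2.5. A system independent of the lattice.** To prove Theorem 0.2.2, we replace the field $\mathcal E$ by explicit equations. Put $\Phi_-(u)=\Phi(-u)$.

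**2.5.1. Lemma.** *There are constants $A,B$, depending on $a$ and $\ell$, such that*

$$\Phi''=A\Phi'+B\Phi-2\Phi^2\Phi_-,\qquad \Phi_-''=-A\Phi_-'+B\Phi_--2\Phi\,\Phi_-^2 . \tag{2.5}$$

**Proof.** The functions $\Phi$, $\Phi'$, $\Phi''$ and $\Phi^2\Phi_-$ satisfy (1.5) and have poles only in $\pi i+\Lambda$. At $\pi i$, the residues of $\Phi$ and $\Phi_-$ are $1$ and $-1$. Hence $\Phi''+2\Phi^2\Phi_-$ has at most a double pole there.

Subtracting suitable multiples of $\Phi'$ and $\Phi$, we get an entire function satisfying (1.5). Write it as $\sum c_je^{ju}$. Then $c_j(e^{j\ell}-a)=0$ for all $j\in\mathbf Z$. Since $1<a<e^\ell$, all $c_j$ vanish. This proves the first equation, and the second follows by $u\mapsto-u$. ∎

**2.5.2. Proof of Theorem 0.2.2.** Take $\nu=3$, $N=1$, $s_1=0$ and $b=e^\ell$. Then $f_{\mathbf s}=g^2$, where $g$ is the function (0.3). By (1.6),

$$\frac{d}{du}\log g(2\cosh u)=\Phi-\Phi_- .$$

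By (2.3), the entire function $h(z)=g(z^d)$ has growth order $d\alpha$. As $\ell$ and $d$ vary, this takes every positive value.

Near a general point $z$, define $u$ by $z^d=2\cosh u$, and put $C=\coth u$. Then

$$\partial:=z\frac d{dz}=d\cdot C\,\frac d{du},\qquad \frac{dC}{du}=1-C^2,\qquad\frac{dh}{du}=(\Phi-\Phi_-)h. \tag{2.6}$$

Let $\mathcal R$ be the polynomial ring over $\mathbf Q$ in nine variables, corresponding to

$$h,\ C,\ \Phi,\ \Phi',\ \Phi_-,\ \Phi_-',\ A,\ B,\ d .$$

Formulas (2.5) and (2.6) define a derivation $\partial$ of $\mathcal R$ which kills the last three variables. The ten elements $h,\partial h,\dots ,\partial^9h$ of $\mathcal R$ are algebraically dependent. So there is a nonzero polynomial $Q$ with integer coefficients such that

$$Q(h,\partial h,\dots ,\partial^9h)=0. \tag{2.7}$$

For each choice of $\ell$ and $d$, substitution of the actual functions and constants is a homomorphism commuting with $\partial$. Hence every $g(z^d)$ satisfies (2.7), first locally and then in all of $\mathbf C$.

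The passage from $(\partial^jh)$ to $(h^{(j)})$ is a triangular linear substitution over $\mathbf Z[z]$, invertible over $\mathbf Q(z)$. Thus (2.7) is a nontrivial equation (0.1) with integer coefficients. ∎

## §3. An equation of the second order

**3.1. The function.** We use the standard formulas for Jacobi's functions ([WW], Chapters 21 and 22), with theta functions normalized to the lattice $\mathbf Z+\tau\mathbf Z$. The independent variable is now $t=k^2$.

The function $\operatorname{sn}^2(U,k)$ is even in $U$ and meromorphic in $(U,t)\in\mathbf C^2$. Indeed, it equals $\bigl(\wp(U)+(1+t)/3\bigr)^{-1}$, where the invariants $g_2,g_3$ are polynomials in $t$, and the Weierstrass sigma function is entire in $(U,g_2,g_3)$.

The complete integrals $K,K'$ form a basis of solutions of Legendre's operator

$$L=t(1-t)\frac{d^2}{dt^2}+(1-2t)\frac d{dt}-\frac14 .$$

Put

$$U=\frac2\pi\sum_{n\ge0}\Bigl(\frac{n!}{(3/2)_n}\Bigr)^2k^{2n+1},\qquad w(t)=\operatorname{sn}^2(U,k). \tag{3.1}$$

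Since $L\,t^{\gamma}=\gamma^2t^{\gamma-1}-(\gamma+\frac12)^2t^\gamma$, the series for $LU$ telescopes:

$$LU=\frac1{2\pi k}. \tag{3.2}$$

**3.2. Proposition.** *The function $w$ extends meromorphically to $\mathbf C$ and satisfies an equation (0.1) with $n=2$.*

**Proof.** By (3.1) and (3.2), the function $U/k$ is holomorphic in $\mathbf C\setminus[1,\infty)$. Hence $w$ is meromorphic there.

At $t=1$ the operator $L$ has a regular singularity with exponents $0,0$, and (3.2) has a holomorphic solution. So near $t=1$, the function $U$ is the sum of a holomorphic function and a multiple of $K$. The $n$-th Taylor coefficients of $U/k$ and of $K$, as series in $t$, are both $1/(2n)+O(n^{-2})$. Therefore $U-K$ stays bounded as $t\to1-$, and so it is holomorphic at $t=1$. The addition formula gives

$$w=\frac{1-\operatorname{sn}^2(U-K,k)}{1-t\operatorname{sn}^2(U-K,k)},$$

which is meromorphic in a full neighbourhood of $1$.

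By (3.2), $w$ continues across $(1,\infty)$ from either side. The two continuations agree near $1$, hence along the whole cut. Thus $w$ is meromorphic in $\mathbf C$.

Put $X=1/w$ and $Y^2=X(X-1)(X-t)$. Then, locally,

$$\pm2U=\int_\infty^{(X,Y)}\frac{dx}{\sqrt{x(x-1)(x-t)}} .$$

By a calculation of R. Fuchs ([F]; see [M], Theorem 1.1 and its proof), applying $L$ to this integral gives $t(1-t)X''/Y$ plus a rational function of $t,X,X',Y$. So (3.2) expresses $X''$ rationally through $k,X,X',Y$. Hence $w''$ is algebraic over $\mathbf C(t,w,w')$. ∎

**3.3. Behaviour at infinity.** Uniformize a punctured neighbourhood of $t=\infty$ by

$$\frac1t=\eta(\tau)^2,\qquad \eta=\frac{\theta_2^2(0,\tau)}{\theta_3^2(0,\tau)},\qquad\tau=x+iy,\quad y>y_0 .$$

Then $e^{\pi i\tau}$ is a local coordinate at $t=\infty$, and $\log|t|=\pi y+O(1)$.

Put $U_0=2k^{-1}K(1/k)$ and $\zeta=U/U_0$. The reciprocal modulus transformation gives

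$$w=\eta\,\frac{\theta_1^2(\zeta,\tau)}{\theta_4^2(\zeta,\tau)}. \tag{3.3}$$

The functions $U_0$ and $\tau U_0$ are annihilated by $L$. Therefore (3.2) becomes

$$t(1-t)\Bigl(\frac{d\tau}{dt}\Bigr)^2U_0\,\frac{d^2\zeta}{d\tau^2}=\frac1{2\pi k}.$$

At $t=\infty$, the functions $kU_0$ and $t(1-t)(d\tau/dt)^2$ are holomorphic, with values $\pi$ and $\pi^{-2}$. Hence $d^2\zeta/d\tau^2$ is holomorphic there with value $1/2$, and

$$\zeta(\tau)=\frac{\tau^2}4+\beta\tau+\chi(e^{\pi i\tau}), \tag{3.4}$$

where $\beta$ is a constant and $\chi$ is holomorphic at $0$.

Since $w$ is single valued, $\zeta(\tau+2)\equiv\pm\zeta(\tau)$ modulo $\mathbf Z+\tau\mathbf Z$. By countability and analyticity, one sign and one pair of integers serve for all $\tau$. The quadratic term of (3.4) forces the plus sign. Thus

$$\zeta(\tau+2)-\zeta(\tau)\in\mathbf Z+\tau\mathbf Z,\qquad 2\beta\in\mathbf Z. \tag{3.5}$$

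**3.4. Proof of Theorem 0.2.3.** Consider the smooth function

$$\psi=\log\bigl(|\eta|^2|\theta_1(\zeta,\tau)|^4+|\theta_4(\zeta,\tau)|^4\bigr)-\frac{4\pi(\operatorname{Im}\zeta)^2}{y}.$$

This expression is unchanged when $\zeta$ is shifted by $\mathbf Z+\tau\mathbf Z$. By (3.5), $\psi$ has period $2$ in $\tau$.

Also $\psi=O(y)$. To see this, shift $\zeta$ so that $|\operatorname{Im}\zeta|\le y/2$, and use the product expansions. Both theta functions are $O(e^{\pi y/4})$. If $|\operatorname{Im}\zeta|\le y/4$, then $\theta_4=1+o(1)$. Otherwise $|\theta_1|$ is bounded below by a positive constant. Finally, $\log|\eta|=O(y)$.

Since $\zeta$ is holomorphic,

$$\Delta\,\frac{(\operatorname{Im}\zeta)^2}{y}=\frac2y\,\Bigl|\frac{d\zeta}{d\tau}-\frac{\operatorname{Im}\zeta}{y}\Bigr|^2 .$$

For $0\le x\le2$, formula (3.4) shows that the quantity under the modulus sign is $iy/2+O(1)$. Hence, by (3.3),

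$$\frac{4\,|dw/d\tau|^2}{(1+|w|^2)^2}=\Delta\psi+2\pi y+O(1). \tag{3.6}$$

Let $S(y)$ be the spherical area covered by $w$ on the bounded region of the $t$-plane enclosed by the curve $\operatorname{Im}\tau=y$. The area is counted with multiplicity, and the sphere has area one. Put $\bar\psi(y)=\int_0^2\psi\,dx$. Integrating (3.6) in $x$ gives

$$S'(y)=\frac{\bar\psi''(y)}{4\pi}+y+O(1).$$

Integrate twice more and use $\bar\psi=O(y)$. For a fixed $y_1>y_0$ we get

$$\int_{y_1}^yS=\frac{y^3}6+O(y^2). \tag{3.7}$$

The function $S$ is increasing, and $\log|t|=\pi y+O(1)$. So the area covered on $|t|\le r$ lies between $S(\pi^{-1}\log r-c)$ and $S(\pi^{-1}\log r+c)$, for a constant $c$. By the Ahlfors–Shimizu formula, $T(r,w)$ is the integral of this area against $dr/r$, up to a bounded term. Now (3.7) gives

$$T(r,w)=\frac{\pi}{6}\Bigl(\frac{\log r}{\pi}\Bigr)^3+O\bigl((\log r)^2\bigr).$$

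Together with Proposition 3.2, this proves the theorem. ∎

## References

[BK] S. Bank, R. Kaufman. *On meromorphic solutions of first-order differential equations.* Comment. Math. Helv., 51 (1976), 289–299.

[E1] A. Eremenko. *Meromorphic solutions of algebraic differential equations.* Russian Math. Surveys, 37:4 (1982), 61–95.

[E2] A. Eremenko. *Meromorphic solutions of first-order algebraic differential equations.* Funct. Anal. Appl., 18 (1984), 246–248.

[F] R. Fuchs. *Über lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singulären Stellen.* Math. Ann., 63 (1907), 301–321.

[G] A. A. Gol'dberg. *On single-valued solutions of first-order differential equations.* Ukrain. Mat. Zh., 8 (1956), 254–261.

[H] W. K. Hayman. *The growth of solutions of algebraic differential equations.* Rend. Lincei Mat. Appl., 7 (1996), 67–73.

[HL] W. K. Hayman, E. F. Lingham. *Research Problems in Function Theory (New Edition).* arXiv:1809.07200.

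[I] K. Ishizaki. *Hypertranscendency of meromorphic solutions of a linear functional equation.* Aequationes Math., 56 (1998), 271–283.

[M] Yu. I. Manin. *Sixth Painlevé equation, universal elliptic curve, and mirror of $\mathbf P^2$.* arXiv preprint, 1996.

[V1] G. Valiron. *Lectures on the General Theory of Integral Functions.* Toulouse, 1923.

[V2] G. Valiron. *Sur une fonction entière d'ordre nul qui est solution d'une équation différentielle algébrique.* C. R. Acad. Sci. Paris, 180 (1925).

[W] A. Weil. *Elliptic Functions according to Eisenstein and Kronecker.* Springer, 1976.

[WW] E. T. Whittaker, G. N. Watson. *A Course of Modern Analysis.* 4th ed., Cambridge University Press, 1927.

[Z] V. V. Zimoglyad. *On the order of growth of transcendental entire solutions of algebraic differential equations of second order.* Mat. Sbornik, 85 (1971).
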